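\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill $\Box$ \medskip}
\newenvironment{smalldef}{\medskip\noindent\textbf{Definition:}}{\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{On Separating Convex Objects:\\ Linearly Many Hands Can Be Needed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any $n$ convex objects in space can be taken apart with $n$ hands, and
Snoeyink and Stolfi found thirty that cannot be taken apart with two.
How the number of hands grows with $n$ has remained open. We show that
it grows linearly. There is a constant $c>0$ such that, for every $n$,
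some $n$ convex polytopes with disjoint interiors admit no relative
motion at all, by translation or rotation, with fewer than $cn$ hands.
\end{abstract}

\section{Introduction}

Take finitely many convex polytopes in $\R^3$ whose interiors are
nonempty and pairwise disjoint. We call them \emph{objects}, and we
call the family an \emph{assembly}. A \emph{motion} moves each object
continuously and rigidly, keeping the interiors disjoint. It uses
\emph{$k$ hands} if the objects fall into $k$ classes, each of which
moves as one rigid body. A class that stays in place counts as a hand,
and a motion with one hand is \emph{trivial}.

An assembly can be \emph{taken apart with $k$ hands} if finite
sequences of such motions carry its objects arbitrarily far from one
another. The classes may be chosen afresh for each motion. Let $H(n)$
be the least $k$ that suffices for every assembly of $n$ objects.

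In the plane, one of the objects can always be translated away from the
rest \cite{GY}, so two hands suffice. Fejes T\'oth and Heppes
\cite{FH} showed that in space there may be no such object. The objects
can nevertheless always be separated by translating all of them at once
\cite{dB,Dawson}, so $H(n)\le n$. Natarajan \cite{Nat} showed that
nonconvex parts may need one hand each, and conjectured that two hands
suffice for convex ones. Snoeyink and Stolfi \cite{SS} refuted this,
with six objects for translations and with thirty, checked by computer,
for arbitrary rigid motions. In their 2024 collection of open problems,
Abrahamsen and Halperin \cite[Section~5]{AH} ask how many hands may be
needed to move apart $n$ convex objects, as a function of $n$. We know
of no earlier lower bound greater than three.

Related work on interlocking layers of convex blocks (e.g.\ \cite{KB})
prevents the removal of individual blocks. Work on assembly planning
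(e.g.\ \cite{WL}) looks for motions of a given assembly, usually with
two hands. Neither bounds $H(n)$.

This paper proves that $H(n)=\Theta(n)$. The lower bound holds in a
strong form: with fewer than $cn$ hands, no object of our assembly can
move at all relative to any other. As a corollary, we obtain $n$
objects that do not even touch and that cannot be separated by any one
motion with fewer than $cn$ hands.

The guiding idea comes from the locked tree of Biedl et
al.~\cite{Trees}. Its petals form a closed circuit in which one petal
can gain room only if the others lose some, and the others have none to
spare. We build circuits of this kind that are completed by the hands.
We also use the standard passage from infinitesimal to actual rigidity,
which was applied to locked trees in \cite{CDR}. Our outer shell
borrows the idea, from \cite{FH}, of arranging twelve slanted pieces on
a rhombic dodecahedron.

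Section~\ref{sec:prelim} sets up the tools and outlines the argument.
Section~\ref{sec:construction} builds the assembly.
Sections~\ref{sec:restricted} and~\ref{sec:main} prove that it needs
many hands, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

A \emph{field} is the velocity field $\xi(p)=v+\omega\times p$ of a
rigid motion. For any vector $u$, the function $u\cdot\xi$ is affine
and is constant on lines parallel to $u$. We write $\cone_p K$ for the
closed tangent cone of a polyhedral set $K$ at $p$, with its apex at
the origin.

\begin{smalldef}
A \emph{flex} of an assembly assigns a field $\xi_K$ to each object $K$
so that, for distinct objects $K,K'$ and every $p\in K\cap K'$, the
sets $\cone_pK+\xi_K(p)$ and $\cone_pK'+\xi_{K'}(p)$ have disjoint
interiors. The flex is \emph{trivial} if all the fields are equal.
\end{smalldef}

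Subtracting one field from all the fields of a flex gives another flex.
If $K\cap K'$ is two-dimensional, with normal $u$ pointing from $K$ to
$K'$, then the definition gives
\begin{equation}
\label{eq:contact}
u\cdot(\xi_{K'}-\xi_K)\ge0\quad\text{on }K\cap K'.
\end{equation}

It is convenient to design an assembly from flat and thin pieces and to
thicken them afterwards.

\begin{smalldef}
A \emph{plan} consists of finitely many pairwise disjoint convex
polytopes of any dimension, called \emph{parts}, and finitely many
segments, called \emph{struts}, such that:
\begin{enumerate}[(i)]
\item each strut joins two parts, and if it runs from $p\in K$ to
$p'\in K'$ in direction $u$, then $p$ maximizes $u\cdot x$ over $K$ and
$p'$ minimizes $u\cdot x$ over $K'$;
\item a strut meets no other part, and two struts share at most an
endpoint.
\end{enumerate}
\end{smalldef}

To \emph{thicken} a plan, replace each part $K$ by $K+\delta B_K$. Here
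$\delta>0$ is small, and $B_K$ is the polytope circumscribed about the
unit ball whose facet normals are the six axis directions and the
directions of the struts leaving $K$. Shorten each strut by $\delta$ at
both ends. The struts are now disjoint, and each end lies in the
relative interior of a facet perpendicular to the strut. Replace each
strut by a very thin square prism around it. The result is an assembly,
and we keep the old names for its objects.

We make one exception. The twelve \emph{roofs} of
Section~\ref{sec:construction} are three-dimensional parts that touch
one another. They are not thickened, and their struts already end in
the relative interiors of their facets.

Applying (\ref{eq:contact}) at both ends of a prism and adding, we find
that a strut from $K$ to $K'$ in direction $u$ gives
\begin{equation}
\label{eq:strut}
u\cdot(\xi_{K'}-\xi_K)\ge0\quad
\text{in a neighbourhood of the line of the strut.}
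\end{equation}
An affine function that is nonnegative near a point, and zero at that
point, vanishes identically. So equality in (\ref{eq:strut}) on the
strut implies equality everywhere.

Say that $K$ is \emph{sandwiched} in direction $u$ between two parts if
it is joined to them by struts that lie on one line and leave $K$ in
directions $u$ and $-u$. If $u\cdot\xi\equiv0$ for both of these parts,
then $u\cdot\xi_K\equiv0$ by (\ref{eq:strut}).

\begin{smalldef}
A part $K$ is \emph{pinned} by a set of parts if it has struts to parts
of that set, starting at points $p_i$ in directions $u_i$, such that
the $u_i$ span $\R^3$ and
\[
\sum_i\mu_iu_i=0,\qquad \sum_i\mu_i\,p_i\times u_i=0
\]
for some positive weights $\mu_i$. A set of parts \emph{holds} $K$ if
$K$ can be reached by repeatedly adding to the set a part that the set
pins.
\end{smalldef}

For example, a part that is a single point is pinned by its neighbours
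if the directions of its struts positively span $\R^3$. A \emph{dock}
is a set of four point parts that are affinely independent.

\subsection{The Intuition}

Our assembly is a tower of $m$ storeys inside a closed shell. Each
storey contains a slanted triangle, its \emph{latch}. With fewer than
$m/2$ hands, some hand carries three latches.

The highest and the lowest of these clamp the floors between them. No
floor can rise or sink relative to that hand without compressing a
strut. This is the first circuit, and it stops all vertical motion in
the storey of the middle latch.

In that storey, a chain of plates and struts runs from the top of the
latch to its bottom. Because the latch is slanted, every contact in the
chain pushes in the positive $x$-direction, and yet the chain returns
to the object from which it started. This second circuit stops the
plates from moving in the $x$-direction. A third circuit, through a
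tetrahedron and the four points of a dock, deals with the
$y$-direction. That dock now moves as one rigid body.

It remains to spread this rigidity. Each dock holds the next one
through a bounded number of extra parts, and the last dock holds the
shell. Finally, we fill all the empty space inside the shell with
$O(m)$ further objects. Nothing can move inside a rigid container that
is completely full.

\section{Constructing a Locked Assembly}
\label{sec:construction}

\step{The shell.}
Let $Q$ be the rhombic dodecahedron
\[
|x|+|y|\le2,\qquad |y|+|z|\le2,\qquad |z|+|x|\le2 .
\]
Let $f$ be its facet on which $g=2-x-y$ vanishes. The four adjacent
facets are the zero sets of
\[
a=2-x-z,\quad a'=2-y+z,\quad b=2-x+z,\quad b'=2-y-z .
\]
For a large constant $\lambda$, the \emph{roof} over $f$ is
\[
R=\{\,g\ge0,\quad g\le3a,\quad g\le3a',\quad
\lambda g\le b,\quad \lambda g\le b'\,\}.
\]
The half-turn $(x,y,z)\mapsto(y,x,-z)$ exchanges $a$ with $a'$ and $b$
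with $b'$, so it preserves $R$. The rotations of $Q$ therefore carry
$R$ to twelve roofs, one for each facet. The \emph{cavity} $D$ is the
set of interior points of $Q$ that lie in no roof.

\begin{lemma}
\label{lem:shell}
For $\lambda$ large enough, the roofs lie in $Q$, cover $\partial Q$,
and meet one another only on $\partial Q$. Each roof can be pinned,
using arbitrarily short struts, by four points of $D$. Each of these
points is joined to the origin by a polygonal path in $D$.
\end{lemma}

\begin{proof}
We have $R\cap\{g=0\}=f$. Since $a+a'=b+b'=2+g$, we have
$g\le2/(2\lambda-1)$ on $R$, and $R$ converges to $f$ as
$\lambda\to\infty$. So we need only compare $f$ with the facets that
meet it.

Up to the half-turn, the only facet meeting $f$ in just a vertex is the
zero set of $g'=2-x+y=a+b-g$. On $R\setminus f$, all of $a,a',b,b',g'$
are positive. Hence $R\setminus f$ lies in the interior of $Q$.

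The rotations of $Q$ are transitive on its edges, so it suffices to
check one adjacent pair of roofs. Cyclic permutation of the coordinates
shows that the roof over $\{a=0\}$ satisfies $\lambda a\le g$. A point
that also lies in $R$ has $g\le 3a$, and so $g=a=0$. The half-turn
about the $x$-axis shows that the roof over $\{g'=0\}$ satisfies
$\lambda g'\le a$. A point that also lies in $R$ has
$\lambda(g+g')\le a+b=g+g'$, and so $g=g'=0$. This proves the first
claim.

The facets $\{g=3a\}$ and $\{\lambda g=b\}$ of $R$ have outward normals
$(2,-1,3)$ and $(1-\lambda,-\lambda,-1)$. Their inner products with the
axis $(1,1,0)$ of the half-turn are $1$ and $1-2\lambda$, which have
opposite signs. Each of these two facets contains a side of the rhombus
$f$. The plane through the axis perpendicular to that side crosses the
side at an interior point, so it also meets the relative interior of
the facet. Start a short outward normal strut at such a point. Its line
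meets the axis.

Add the images of these two struts under the half-turn. With equal
weights, each symmetric pair has its resultant on the axis, and the two
resultants point in opposite directions. The four directions span
$\R^3$, because the two sides of $f$ are not parallel. So the far ends
of the four struts pin $R$.

Finally, $\partial R\setminus f$ is a connected surface in the interior
of $Q$ that meets no other roof. We can therefore travel in $D$, just
outside this surface, to the axis. For large $\lambda$ the axis then
leads to the origin inside $D$.
\end{proof}

We call these $48$ points the \emph{anchors}. Fix $\lambda$, the
anchors and the paths once and for all. We may assume that each path
reaches the origin only at its end, and arrives along the positive
$y$-axis.

\step{The tower.}
Let $m\ge3$, $\ell=5m$ and $h=\ell+8$. For $1\le j\le m+1$, the
\emph{floor} $F_j$ is the rectangle
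$[-2\ell,2\ell]\times[-7,7]\times\{jh\}$. Storey $j$, for
$1\le j\le m$, lies between $F_j$ and $F_{j+1}$. We describe it in
local coordinates with origin at $(-5j,0,jh)$.

The latch $G_j$ is the triangle with vertices
\[
A=(0,0,\ell+3),\qquad B=(4,0,3),\qquad C=(\ell+4,0,3).
\]
There are four rectangular \emph{plates}:
\[
\begin{array}{llll}
X:     & x=1, & |y|\le6,        & \ell+5\le z\le\ell+7,\\
W_\pm: & x=2, & 1\le\pm y\le6,  & 1\le z\le\ell+7,\\
Y:     & x=3, & |y|\le6,        & 1\le z\le2.
\end{array}
\]
They are joined by the following struts.
\begin{enumerate}[(a)]
\item Four vertical struts join corresponding corners of $F_j$ and
$F_{j+1}$.
\item Vertical struts run from $A$ up to $F_{j+1}$, and from $B$ and
$C$ down to $F_j$.
\item Each plate is sandwiched vertically between the two floors, at
$y=3$ (at $y=-3$ for $W_-$).
\item One strut runs from $A$ to $(1,0,\ell+5)\in X$, in direction
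$(1,0,2)$. Another runs from $B$ to $(3,0,2)\in Y$, in direction
$(-1,0,-1)$.
\item Struts parallel to the $x$-axis run from $X$ to $W_\pm$ at
$(y,z)=(\pm2,\ell+6)$, and from $W_\pm$ to $Y$ at $(y,z)=(\pm2,3/2)$.
\end{enumerate}
Condition (i) for the struts (d) uses only $\ell\ge4$. Condition (ii)
is immediate from the coordinates.

Next consider the tetrahedron and the four points
\begin{gather*}
T=\conv\{(0,0,4),\ (0,0,-4),\ (4,8,0),\ (-4,8,0)\},\\
q_1=(4,2,12),\quad q_2=(12,3,12),\quad q_3=(8,5,8),\quad q_4=(12,6,4).
\end{gather*}
The four points are affinely independent. Place a small copy of this
configuration, obtained by scaling and translating, in the open box
$(1,2)\times(4,5)\times(\ell+5,\ell+7)$ of the storey. The copies of
the $q_i$ form \emph{dock $j$}, and we write $\Delta_j$ for their
convex hull. Add the following struts, described in the coordinates
just displayed.
\begin{enumerate}[(a)]
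\setcounter{enumi}{5}
\item Each of $T,q_1,\dots,q_4$ is sandwiched vertically between the
floors, and in the $x$-direction between $X$ and $W_+$. For $T$, the
struts start at $(0,0,\pm4)$ and at $(\pm4,8,0)$ respectively.
\item Struts run from $(0,0,4)\in T$ to $q_1$, from $q_i$ to $q_{i+1}$
for $i=1,2,3$, and from $(4,8,0)\in T$ to $q_4$.
\end{enumerate}
The first and last struts in (g) have directions $(2,1,4)$ and
$(4,-1,2)$. Evaluating these on the vertices of $T$ verifies (i). For
(ii), note that $T$ is given by $|x|\le y/2$, $|z|\le4-y/2$. The struts
(f) of the points $q_i$ therefore miss $T$. The struts (f) lie in the
planes $y=0,2,3,5,6,8$, and the struts (g) run between consecutive
planes of this list. We also note that $x+z\le4$ on $T$, while
$x+z\ge16$ on $\Delta_j$.

\step{The relays.}
The next lemma lets a dock hold a distant point. Its proof is in
Appendix~\ref{app:relay}.

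\begin{lemma}
\label{lem:relay}
Suppose we are given a plan and finitely many \emph{requests}. Each
request consists of a point part $q$, a dock with convex hull $\Delta$,
and a polygonal path of at most $s$ segments from $q$ to an interior
point of $\Delta$. Suppose that neither the path nor $\Delta$ meets a
part of dimension two or more. Then the plan can be extended so that,
for every request, the dock holds $q$. Each request adds $O(16^s)$
points, triangles and struts, all arbitrarily close to the union of its
path and $\Delta$.
\end{lemma}

For $j<m$, we request that dock $j$ hold each point of dock $j+1$. The
path first runs in the positive $y$-direction to the plane $y=8$, which
lies beyond the floors. It then runs straight within that plane, and
returns in the negative $y$-direction to the centroid of $\Delta_j$.
These three segments stay within the heights of storeys $j$ and $j+1$.
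They miss the floors, plates and latches, and the bounds on $x+z$ show
that they miss the copies of $T$.

Now shrink the tower and translate it into $D$, close to the origin, so
that its plane $y=8$ becomes the plane $y=0$. The tower then lies in
$y<0$, and it misses the struts and paths of Lemma~\ref{lem:shell}. We
request that dock $m$ hold each of the $48$ anchors. For this we extend
the fixed paths by two segments, one within the plane $y=0$ and one in
the negative $y$-direction to the centroid of $\Delta_m$.

Apply Lemma~\ref{lem:relay} to all these requests together. The number
of segments in each path is bounded independently of $m$. In the
resulting plan,
\begin{equation}
\label{eq:holds}
\text{every dock $j$ holds all twelve roofs.}
\end{equation}

\step{The filling.}
Thicken the plan. Every part has a bounded number of vertices and
struts, so every object has a bounded number of facets. The planes of
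the floors cut space into $m+2$ slabs, and each slab meets a bounded
number of objects. Cut each slab by the facet planes of $Q$ and of the
objects that meet the slab. This gives a bounded number of convex cells
per slab. Add, as new objects, those cells that lie in $Q$ and are not
contained in an existing object.

We call the resulting assembly $\mathcal A_m$. It has at most $C_0m$
objects, for an absolute constant $C_0$. The objects other than the
roofs tile the closure of $D$, and the boundary of $D$ is covered by
the roofs.

\section{Restricted Flexes}
\label{sec:restricted}

We now show that a flex of $\mathcal A_m$ in which three latches share
a field is trivial.

\begin{lemma}
\label{lem:held}
If the parts of some set have a common field in a flex, then every part
that the set holds has that field.
\end{lemma}

\begin{proof}
We may assume that the common field is zero, and by induction it
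suffices to treat a pinned part $K$. Write $\xi_K(p)=v+\omega\times p$.
By (\ref{eq:strut}), $u_i\cdot\xi_K\le0$ near $p_i$ for each $i$. On
the other hand,
\[
\sum_i\mu_i\,u_i\cdot\xi_K(p_i)
= v\cdot\sum_i\mu_iu_i+\omega\cdot\sum_i\mu_i\,p_i\times u_i=0 .
\]
So every term is zero, and $u_i\cdot\xi_K\equiv0$ for every $i$. Since
the $u_i$ span $\R^3$, we get $\xi_K=0$.
\end{proof}

\begin{lemma}
\label{lem:storey}
If $i<j<k$ and the latches $G_i,G_j,G_k$ have a common field in a flex,
then the four points of dock $j$ have a common field.
\end{lemma}

\begin{proof}
We may assume that the three latches have field zero. We use the
coordinates of the tower before it was shrunk.

\step{The first circuit.}
Let $w_r(x,y)$ be the vertical component of the field of $F_r$. It is
an affine function. The struts (a) give $w_r\le w_{r+1}$ at the four
corners of a floor, and hence on the whole rectangle.

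The struts (b) give $w_{i+1}\ge0$ near $(-5i,0)$. They also give
$w_k\le0$ near $(4-5k,0)$ and near $(\ell+4-5k,0)$. Since
$4-5k<-5i<\ell+4-5k$, it follows that $w_k\le0$ near $(-5i,0)$. Thus
\[
0\le w_{i+1}\le w_{i+2}\le\dots\le w_k\le0
\]
on an open set, and all these functions vanish identically. They
include $w_j$ and $w_{j+1}$. By the vertical sandwiches in (c) and (f),
the plates, the tetrahedron and the dock points of storey $j$ all have
fields with zero vertical component.

\step{The second circuit.}
A field with zero vertical component has the form
$(v_1-\theta y,\ v_2+\theta x,\ 0)$. Its first component is an affine
function of $y$ alone, which we denote by $\phi_K(y)$ for a plate $K$
of storey $j$. Since $G_j$ has field zero, the struts (d) give
$\phi_X\ge0$ and $\phi_Y\le0$ near $y=0$. The struts (e) give
$\phi_X\le\phi_{W_\pm}\le\phi_Y$ near $y=\pm2$. Hence
\[
0\le2\phi_X(0)=\phi_X(2)+\phi_X(-2)
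\le\phi_Y(2)+\phi_Y(-2)=2\phi_Y(0)\le0 .
\]
Equality therefore holds on every strut in (d) and (e), and
$\phi_X\equiv\phi_{W_+}\equiv0$. By the horizontal sandwiches in (f),
the fields of $T,q_1,\dots,q_4$ have zero $x$-component too.

\step{The third circuit.}
These five fields are now translations in the $y$-direction, say with
velocities $\tau,\tau_1,\dots,\tau_4$. The directions of the first four
struts in (g) have positive $y$-component, and that of the last has
negative $y$-component. So (\ref{eq:strut}) gives
\[
\tau\le\tau_1\le\tau_2\le\tau_3\le\tau_4\le\tau ,
\]
and the five fields are equal.
\end{proof}

\begin{lemma}
\label{lem:full}
If all the roofs have field zero in a flex, then so does every object.
\end{lemma}

\begin{proof}
Call an object \emph{moving} if its field is not zero, and suppose that
the union $U$ of the moving objects is nonempty. The objects tile $Q$
and the roofs cover $\partial Q$. Hence $\partial U$ is covered by
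objects with field zero. Moreover, up to a set of area zero, the
boundary of each moving object is covered by two-dimensional contacts
with other objects.

\step{All contacts are tight.}
Integrate (\ref{eq:contact}) over every contact that involves a moving
object, and add. The result is minus the sum, over the moving objects
$K$, of the flux of $\xi_K$ out of $K$. Fields have zero divergence, so
this sum is zero. Thus equality holds in (\ref{eq:contact}) on all
these contacts.

\step{A local claim.}
Let $p\in U$ and $\Gamma=\cone_pU$. Let $E$ be either $\{0\}$ or a line
through the origin, and suppose that $E\subseteq\cone_pK$ for every
moving object $K$ containing $p$. Suppose also that some linear
function $\psi$ vanishes on $E$ and is positive on $\Gamma\setminus E$.
We claim that $\xi_K(p)\in E$ for all these $K$.

The interior of $\cone_pK+\xi_K(p)$ is connected, and it meets
$\cone_pK\subseteq\Gamma$. It misses $\partial\Gamma$, because
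$\partial\Gamma$ is covered by the cones of objects with field zero. So
it lies in $\Gamma$, and therefore $\xi_K(p)\in\Gamma$. In particular
$\psi(\xi_K(p))\ge0$, with equality only if $\xi_K(p)\in E$.

Now consider the piecewise constant vector field on $\Gamma$ that
equals $\xi_K(p)$ on $\cone_pK$. If $E$ is a line, pass to the quotient
plane $\R^3/E$. Since all contacts are tight, the normal component of
this vector field is continuous between adjacent cones and is zero on
$\partial\Gamma$. By the divergence theorem, its flux through the
bounded section $\Gamma\cap\{\psi=1\}$ is zero. That flux is a
combination of the numbers $\psi(\xi_K(p))$ with positive coefficients.
So they all vanish, which proves the claim.

\step{The contradiction.}
Let $p$ be the unique point of $U$ that minimizes a generic linear
function. The claim, with $E=\{0\}$, shows that $\xi_K(p)=0$ for every
moving object $K$ containing $p$.

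The convex hull of $\cone_pU$ is a pointed polyhedral cone. Let $e$
span one of its extreme rays, and let $p'=p+\varepsilon e$ for a small
$\varepsilon>0$. Then $p'\in U$, and every moving object containing
$p'$ has an edge from $p$ through $p'$. Apply the claim at $p'$, with
$E=\R e$ and with a function $\psi$ that exposes the ray. It shows that
$\xi_K(p')$ is parallel to $e$ for each of these objects. But
$\xi_K(p')$ is also perpendicular to $e$, because $\xi_K(p)=0$. So each
of their fields is a rotation about the line $pp'$.

The cone $\cone_{p'}U$ is a union of wedges along this line, and it is
not all of space. So one of these objects, say $K$, has a facet through
the line that is in two-dimensional contact with an object of field
zero. The normal component of $\xi_K$ vanishes on that contact. This is
impossible for a nonzero rotation about a line in the plane of the
contact.
\end{proof}

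\section{Convex Objects Can Need Many Hands}
\label{sec:main}

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that, for every $n\ge2$, some assembly
of $n$ convex polytopes has no nontrivial motion with fewer than $cn$
hands. Consequently $cn\le H(n)\le n$.
\end{theorem}

\begin{proof}
For the known upper bound, choose a point $p_K$ in each object $K$, and
translate $K$ by $tp_K$ at time $t$. By convexity,
$K+tp_K\subseteq(1+t)K$, so the interiors stay disjoint. If the $p_K$
are interior points then they are distinct, and the objects move
arbitrarily far apart.

For the lower bound, divide the objects of $\mathcal A_m$ into fewer
than $m/2$ classes. Some class contains three latches. Consider a flex
that is constant on each class. By Lemma~\ref{lem:storey}, some dock
has a common field. By (\ref{eq:holds}) and Lemma~\ref{lem:held}, all
the roofs have that field. After subtracting it,
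Lemma~\ref{lem:full} shows that the flex is trivial.

Next we pass from flexes to motions. A \emph{placement} assigns a rigid
displacement to each class, the first class receiving the identity. We
claim that the identity placement is isolated among the placements that
keep the interiors disjoint.

Suppose instead that other such placements converge to it. Write the
displacement of $K$ in the $r$th placement as
$\exp(\varepsilon_r\xi_K^r)$, where $\varepsilon_r\to0$ and the largest
of the fields $\xi_K^r$ has norm one. Along a subsequence, these fields
converge to fields $\xi_K$. The limits are constant on classes and zero
on the first class, but they are not all zero.

They also form a flex. Indeed, suppose that $p\in K\cap K'$, and that
$d$ is interior to both $\cone_pK+\xi_K(p)$ and
$\cone_pK'+\xi_{K'}(p)$. Undoing the $r$th displacement of $K$ takes
$p+\varepsilon_rd$ to
$p+\varepsilon_r(d-\xi_K(p))+o(\varepsilon_r)$, which is interior to
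$K$ for large $r$. The same holds for $K'$, so the displaced objects
overlap, contrary to our assumption. We have thus found a nontrivial
flex that is constant on classes. This contradiction proves the claim.

Viewed from its first class, a motion with these classes is a
continuous path of placements that starts at an isolated point. The
path is therefore constant, and the motion is trivial. After a trivial
motion the assembly is congruent to the original, so choosing new
classes does not help.

Finally, given $n\ge3C_0$, let $m=\lfloor n/C_0\rfloor$. Cut cells of
the filling by planes until there are exactly $n$ objects. This does
not affect any of the arguments above, so a nontrivial motion needs at
least $m/2\ge n/(4C_0)$ hands. With $c=1/(4C_0)$, the statement is
trivial for $n<3C_0$.
\end{proof}

The upper bound uses only translations, so the number of hands is also
$\Theta(n)$ when rotations are forbidden. If each hand must keep the
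same objects throughout, then the objects need not touch.

\begin{corollary}
For every $n\ge2$ and $\varepsilon>0$, there are $n$ pairwise disjoint
convex polytopes, whose union has diameter one, with the following
property. No single motion with fewer than $cn$ hands changes the
distance between any two of their points by more than $\varepsilon$.
\end{corollary}

\begin{proof}
Scale the assembly of Theorem~\ref{thm:main} to diameter one, and fix a
division into fewer than $cn$ classes. The identity placement is
isolated. So, in the manifold of placements, there is an arbitrarily
small sphere around it on which every placement makes two interiors
overlap.

Shrink each object slightly towards one of its interior points. The
objects become pairwise disjoint. By compactness, if the shrinking is
slight enough, every placement on the sphere still produces an overlap.
No motion with these classes can then cross the sphere. There are
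finitely many divisions into classes, so one amount of shrinking works
for all of them. Taking the spheres small enough and rescaling gives
the result.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Two hands suffice for convex objects in the plane. We have shown that
in space, convexity saves at most a constant factor over using one hand
for every object.

We have not determined that factor, and the constant $c$ in our proof
is extremely small. Is $H(n)=n-o(n)$? Objects with a common point can
share a hand in the motion used for the upper bound. So an example with
$n-o(n)$ hands would have to avoid our device of filling all the empty
space.

Our assemblies are large, and they say nothing about another question
of \cite{AH}: whether fewer than thirty convex objects can resist two
hands. They also use very thin objects of many different shapes. Does a
bounded number of hands suffice for congruent objects, or for objects
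whose ratio of circumradius to inradius is bounded?

\appendix

\section{Proof of Lemma~\ref{lem:relay}}
\label{app:relay}

\begin{proof}
We first serve all the requests with triangles of width zero, that is,
with segments. We then widen these simultaneously. Everything is built
so close to the paths and the tetrahedra $\Delta$ that it misses the
original parts of dimension two or more. During the first stage, the
remaining obstacles are therefore finitely many points and segments.

\step{Advancing by one segment.}
Let $q$ be a point part at or very near a vertex of a path, and let $p$
be the next vertex. Choose an orthonormal basis $e_0,e_1,e_2$ with
$e_0$ parallel to $p-q$. For small $\theta>0$, the four vectors
\[
\pm e_1+\theta e_0,\qquad \pm e_2-\theta e_0
\]
positively span $\R^3$. The planes through $q$ perpendicular to them
pass close to $p$. Both properties survive small perturbations. We can
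therefore choose nearby directions, with unit vectors $u_1,\dots,u_4$,
such that the rays from $q$ in these directions meet no obstacle except
at $q$.

For each of these vectors $u$ in turn, do the following.
\begin{enumerate}[(1)]
\item Add a short strut from $q$ to a point $o=q+\rho u$. Choose $\rho$
so that the plane $\Pi$ through $o$ perpendicular to $u$ contains no
point or segment of the obstacles in its entirety. Then $\Pi$ meets the
obstacles in finitely many points.
\item Choose $r\in\Pi$ near $p$ so that the segment $or$ meets the
obstacles only at $o$. Add this segment as a \emph{blade}.
\item Let $e$ be the unit vector from $o$ towards $r$, and let
$d=u\times e$. Add four very short struts from $r$, in the directions
$\pm d$ and $e\pm u$. Make their far ends new point parts.
\end{enumerate}
Each item becomes an obstacle as soon as it is chosen, and the lengths
$\rho$ are small enough that the struts in (1) miss the earlier blades.
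The four blades pin $q$, and we have created sixteen new points near
$p$. Repeat the step for each of them, using the next vertex of the
path.

\step{Reaching the dock.}
After at most $s$ rounds we have at most $16^s$ points in the interior
of $\Delta$. For each such point $q$, choose four generic points of
$\Delta$ close to $q$ whose convex hull has $q$ in its interior. Make
them parts, and join each of them by struts to $q$ and to the four
points of the dock.

A segment from a generic point to a fixed point misses any given finite
set of points and segments, except possibly at the fixed point. So
these struts satisfy condition (ii). The dock pins each of the four new
points, and they in turn pin $q$. Altogether, the request has added
$O(16^s)$ parts and struts.

\step{Widening the blades.}
For a small $\eta>0$, replace each blade $or$ by the triangle with
vertices $o$ and $r\pm\eta d$. Put $\sigma=\eta/|r-o|$. Keep the two
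struts from $r$ in the directions $e\pm u$. Replace the other two by
struts of the same length from $r\pm\eta d$, in the directions
$\pm d-\sigma e$.

These last directions are the outward normals, within $\Pi$, of the two
long sides of the triangle. So all four struts satisfy condition (i).
So does the strut at $o$, because the triangle lies in $\Pi$. Give
weight $1$ to the directions $\pm d-\sigma e$ and weight $\sigma$ to
the directions $e\pm u$. The weighted directions sum to zero, their
moments about $r$ cancel in pairs, and they span $\R^3$. Thus the far
ends of the four struts pin the blade.

Two of these ends have moved by $O(\eta)$. Working forward along the
path, translate the blades and struts built from a point along with
that point. Keep the generic points of the previous step fixed, and let
their struts follow the points to which they are attached.

The whole arrangement depends continuously on $\eta$. For small $\eta$,
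items that were disjoint remain disjoint, and struts at a common point
part keep distinct directions. The four struts at the base of a blade
share at most the point $r$: two of them lie in $\Pi$, on opposite
sides of the line $or$, and the other two leave $\Pi$ at $r$. Points
that were interior to a tetrahedron remain so. We therefore have a
plan. Reading the construction backwards, the dock of each request
holds its point.
\end{proof}

\end{document}
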